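\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{Z}^+}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\doa}{doa}

\title{A proof by hand that the Fibonacci numbers\\ are not 3-accessible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $D$ be a set of positive integers. Integers $x_1<\dots<x_k$ form a \emph{$D$-diffsequence} when each gap $x_{i+1}-x_i$ belongs to $D$. One says that $D$ is \emph{$r$-accessible} when monochromatic $D$-diffsequences of every length occur in each $r$-coloring of $\N$. The \emph{degree of accessibility} $\doa(D)$ is the largest such $r$.

For the Fibonacci numbers $F=\{1,2,3,5,8,\dots\}$, the bound $\doa(F)\ge 2$ is due to Landman and Robertson \cite{LR}. Ardal, Gunderson, Jungi\'c, Landman, and Williamson \cite{AGJLW} obtained $\doa(F)\le 5$. Wesley \cite{W25} lowered this to $3$, and Quester \cite{Q} found a second proof of that bound. Recently Wesley \cite{W26} closed the gap with the theorem that some 3-coloring of $\N$ has no monochromatic 19-term $F$-diffsequence. His proof reduces the problem to a directed Cayley graph on $\Z_{232}$ with 25 generators. A SAT solver supplies a 3-coloring of this graph. The decisive facts, that the color classes are acyclic and contain no long paths, are then established by running a graph algorithm.

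We give a proof that needs neither the graph nor a computer, and that yields a slightly better constant.

\begin{theorem}\label{MainThm}
The positive integers can be 3-colored so that every monochromatic $F$-diffsequence has at most $16$ terms. In particular, monochromatic $19$-term $F$-diffsequences can be avoided, and $\doa(F)=2$.
\end{theorem}

We color $n$ according to the position of $\alpha n$ on a circle. Clifton \cite{C} and Quester \cite{Q} use such colorings with one arc for each color, arranged so that a monochromatic diffsequence can only move forward in its arc. Our colors consist of several arcs each, and the new observation is that the same principle applies: once the arcs of a color are numbered in order, a fixed linear combination of the position and the arc number increases at every step.

The rotation, and the substance of Lemma \ref{LemmaSteps}, come from \cite{W26}. Our coloring is a simplified, symmetric modification of the one found there, as explained in Section \ref{SectionDiscussion}. Everything we use is proved below.

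\section{Proof of Theorem \ref{MainThm}}\label{SectionMain}

Put $\phi=\frac{1+\sqrt5}{2}$, $\psi=\frac{1-\sqrt5}{2}$, and $\alpha=23+\phi$. Index the Fibonacci numbers by $f_0=0$ and $f_1=1$, so that $F=\{f_n:n\ge2\}$. We first locate the numbers $\alpha f_n$ modulo $29$. Let
\[
S=\bigl([0.99,1.04]\cup[6.99,7.10]\cup[15.85,16.01]\cup[19.99,20.24]\cup[22.94,25.02]\bigr)+29\Z .
\]

\begin{lemma}\label{LemmaSteps}
If $f\in F$, then $\alpha f\in S$.
\end{lemma}

\begin{proof}
We have $\phi f_n=f_{n+1}-\psi^n$, since the two sides obey the Fibonacci recurrence and agree for $n=0,1$. Hence $\alpha f_n=a_n-\psi^n$, where $a_n=23f_n+f_{n+1}$. The integers $a_0,a_1,\dots$ obey the same recurrence, so modulo $29$ they run
\[
1,\ 24,\ 25,\ 20,\ 16,\ 7,\ 23,\ 1,\ 24,\ \dots
\]
with period $7$. This settles all $n\ge10$, for which $|\psi^n|<0.01$. For $n=2,\dots,9$, the values of $a_n-\psi^n$ modulo $29$ are, to three decimal places,
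\[
24.618,\quad 20.236,\quad 15.854,\quad 7.090,\quad 22.944,\quad 1.034,\quad 23.979,\quad 25.013. \qedhere
\]
\end{proof}

Now define subsets of $\R$ by $A=A_0\cup\dots\cup A_3$, $B=-A$, and $C=C_0\cup\dots\cup C_4$, where
\begin{gather*}
A_0=(1.9,3.6),\quad A_1=(9.7,10.6),\quad A_2=(14.5,18.4),\quad A_3=(19.9,23),\\
C_2=(-1.9,1.9),\qquad C_3=-C_1=(3.6,6),\qquad C_4=-C_0=(9.1,9.7).
\end{gather*}
Apart from endpoints, the images of $A$, $B$, and $C$ partition the circle $\R/29\Z$. Indeed, the half circle $(0,14.5)$ is divided as
\[
\begin{array}{c|c|c|c|c|c|c}
(0,1.9)&(1.9,3.6)&(3.6,6)&(6,9.1)&(9.1,9.7)&(9.7,10.6)&(10.6,14.5)\\ \hline
C&A&C&B&C&A&B
\end{array}
\]
and the other half is its mirror image with $A$ and $B$ exchanged. Give $n\in\N$ the color $A$, $B$, or $C$ according to which set contains $\alpha n$ modulo $29$. No endpoint is ever hit, because $\alpha$ is irrational.

Call a sequence of real numbers $y_1,\dots,y_k$, not necessarily increasing, a \emph{walk} if $y_{i+1}-y_i\in S$ for all $i<k$.

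\begin{lemma}\label{LemmaWalk}
A walk contained in $A$, or contained in $C$, has at most $16$ terms.
\end{lemma}

\begin{proof}
Define the \emph{height} of a point $y$ of $A_j$ or $C_j$ by
\[
h(y)=y-6.58\,j .
\]
We first show that every step of the walk increases the height. Consider a step that changes $y$ by $t\in S$ and changes the subscript $j$ by $d$. If $d=0$, then $|t|<3.9$. Otherwise, subtracting endpoints shows that $t$ has the sign of $d$ and that $|t|$ lies in the following range.
\[
\begin{array}{c|cccc}
|d|&1&2&3&4\\ \hline
\text{in }A&(1.5,8.7)&(9.3,16.5)&(16.3,21.1)&\\
\text{in }C&(1.7,7.9)&(7.2,12)&(12.7,15.7)&(18.2,19.4)
\end{array}
\]
On the other hand, $S\cap(-21.1,21.1)$ is the union of the intervals
\begin{gather*}
[-13.15,-12.99],\quad[-9.01,-8.76],\quad[-6.06,-3.98],\\
[0.99,1.04],\quad[6.99,7.10],\quad[15.85,16.01],\quad[19.99,20.24].
\end{gather*}
Comparing the two displays, we see that $d=\pm4$ is impossible, that $d=3$ occurs only for a step from $A_0$ to $A_3$, and that $t$ obeys the lower bounds below. The last row bounds the gain in height.
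\begin{equation}\label{EqGain}
\begin{array}{r|ccccccc}
d&-3&-2&-1&0&1&2&3\\ \hline
t\ge&-13.15&-13.15&-6.06&0.99&6.99&15.85&19.99\\
t-6.58\,d\ge&6.59&0.01&0.52&0.99&0.41&2.69&0.25
\end{array}
\end{equation}
Every gain is at least $0.01$. Since $h$ is bounded, this already shows that walks have bounded length.

To get the bound $16$, we claim that the height grows by at least $0.66$ between any two visits to the same interval. As the height increases, we may pass to a shortest stretch between these visits that starts and ends in a common interval. Its steps start in distinct intervals, so at most one has $d=3$. Their values of $d$ sum to zero, so some step has $d\ge0$. If this $d$ is even, that step alone gains at least $0.99$. If it is odd, then by parity a second step has odd $d$, and the two together gain at least $0.25+0.41=0.66$. This proves the claim.

Within one interval, differences in height are differences in position. An open interval of length $\ell$ is therefore visited at most $\lceil \ell/0.66\rceil$ times. The intervals of $A$ have lengths $1.7$, $0.9$, $3.9$, $3.1$, allowing at most $3+2+6+5=16$ terms. Those of $C$ have lengths $0.6$, $2.4$, $3.8$, $2.4$, $0.6$, allowing at most $1+4+6+4+1=16$ terms.
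\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Let $x_1<\dots<x_k$ be an $F$-diffsequence whose terms all have the color $X\in\{A,B,C\}$. Choose $y_i\in X$ with $y_i\equiv\alpha x_i\pmod{29}$. By Lemma \ref{LemmaSteps}, $y_1,\dots,y_k$ is a walk in $X$. If $X=B$, then $-y_k,\dots,-y_1$ has the same steps in reverse order, so it is a walk in $A$. In every case Lemma \ref{LemmaWalk} gives $k\le16$. Thus $\doa(F)\le2$.

For the reverse inequality we recall the argument of \cite[Lemma 2.1]{LR}. Suppose that a 2-coloring of $\N$ has a longest monochromatic $F$-diffsequence, and let $x$ be its last term. Then all of $x+f_2,x+f_3,\dots$ have the color opposite to that of $x$. Their gaps $f_{n+1}-f_n=f_{n-1}$ lie in $F$, so they form an infinite monochromatic $F$-diffsequence, a contradiction.
\end{proof}

\section{Discussion}\label{SectionDiscussion}

We finish by describing the origin of the constants. None of this is needed for the proof.

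After division by $8$, the coloring of $\Z_{232}$ in \cite{W26} becomes a coloring of $\R/29\Z$ with nineteen arcs. If the three shortest are absorbed into the colors that surround them, thirteen arcs remain, and these are nearly symmetric under a reflection that exchanges two colors. We placed the origin on the axis of this reflection and moved the endpoints so that the symmetry is exact and \eqref{EqGain} holds. The symmetry disposes of one color. Working with real positions, rather than rounding them, lets us treat a whole arc at once.

The height function has an algebraic source. The map $\phi\mapsto-5$ defines a ring homomorphism $\Z[\phi]\to\Z_{29}$ that sends $\phi^n$ to $a_n$. So if we write $\phi^n=t-(5+\phi)d$ with $t,d\in\Z$, then $t$ represents one of the seven residues in the proof of Lemma \ref{LemmaSteps}. The exponents $n=-4,\dots,2$ give
\[
(t,d)=(20,3),\ (-13,-2),\ (7,1),\ (-6,-1),\ (1,0),\ (-5,-1),\ (-4,-1).
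\]
These include, up to small errors, all the steps responsible for the gains below $1$ in \eqref{EqGain}. With the weight $5+\phi=6.618\ldots$ in place of $6.58$, and with the errors ignored, their gains would be powers of $\phi$, hence positive. Any weight from $6.58$ to $6.66$ keeps the last row of \eqref{EqGain} positive, and we chose one that makes the count short.

As noted in \cite{W26}, the results of \cite{AGJLW} show that three colors cannot avoid monochromatic 5-term $F$-diffsequences. The least length that three colors can avoid therefore lies between $6$ and $17$. We have not determined it.

\section*{AI declaration}
This note was written by an AI language model. No program was run to find or to check the calculations in it.

\begin{thebibliography}{9}

\bibitem{AGJLW}
H.~Ardal, D.~S. Gunderson, V.~Jungi\'c, B.~M. Landman, and K.~Williamson.
Ramsey results involving the Fibonacci numbers.
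\emph{Fibonacci Quart.}, 46/47(1):10--17, 2008/09.

\bibitem{C}
A.~Clifton.
New bounds on diffsequences.
\emph{Discrete Math.}, 347(5):Paper No.~113929, 2024.

\bibitem{LR}
B.~M. Landman and A.~Robertson.
Avoiding monochromatic sequences with special gaps.
\emph{SIAM J. Discrete Math.}, 21(3):794--801, 2007. arXiv:math/0302041.

\bibitem{Q}
O.~Quester.
On some properties of accessible sets.
\emph{Integers}, 25:Paper No.~A64, 2025. arXiv:2405.05356.

\bibitem{W25}
W.~J. Wesley.
Improved Ramsey-type theorems for Fibonacci numbers and other sequences.
\emph{Integers}, 25:Paper No.~A29, 2025. arXiv:2211.05167.

\bibitem{W26}
W.~J. Wesley.
The Fibonacci numbers are not 3-accessible.
arXiv preprint, September 2026.

\end{thebibliography}

\end{document}
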